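\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\SH}{\mathcal S^{Q-1}}
\newcommand{\DM}{\mathcal{DM}^\infty_X}
\newcommand{\BV}{BV^\infty_X}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Tri}{\mathrm{Tr}^i}
\newcommand{\Tre}{\mathrm{Tr}^e}
\newcommand{\per}{|D_X\chi_E|}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\capa}{cap}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
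\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Gauss--Green theorem for Sobolev vector fields]
{The Gauss--Green theorem for Sobolev vector fields and the measure
theoretic interior in stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Gauss--Green theorem for bounded divergence-measure fields and sets
of finite perimeter with respect to an arbitrary finite family of $W^{1,1}$
vector fields. No bracket condition and no Poincar\'e inequality are assumed.
The domain of integration is the set of points of ordinary Lebesgue density one,
and the normal traces satisfy sharp bounds. In stratified groups we show that
the Euclidean, left invariant and right invariant interiors of a set of finite
h-perimeter agree up to negligible sets in codimension one. This answers a
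question of Comi and Magnani and makes their Leibniz rule independent of the
mollifying sequence.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

When the divergence of a vector field is only a measure, the Gauss--Green
formula must specify its domain of integration more precisely than almost
everywhere. In Euclidean space the right domain is well known. If $F$ is bounded,
$\dv F$ is a Radon measure and $E$ is a bounded set of finite perimeter, then
\begin{equation}\label{eq:classical}
\dv F(E^1)=\int_{\partial^*E}\Tri(F,E)\,d|D\chi_E|.
\end{equation}
Here $E^1$ and $E^0$ denote the sets where $E$ has density one and zero, the
essential boundary $\partial^*E$ is the complement of $E^1\cup E^0$, and the
interior normal trace $\Tri(F,E)$ is bounded by $\|F\|_{\infty,E}$. For $BV$
fields this is due to Vol'pert \cite{Vo}. After the works of Anzellotti \cite{An}
and of Chen and Frid \cite{CF}, the general case was proved by Chen, Torres and
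Ziemer \cite{CTZ}; see also \cite{CP,CD}.

Comi and Magnani \cite{CM} extended \eqref{eq:classical} to horizontal fields and
sets of finite h-perimeter in stratified groups. In their formula $E^1$ is replaced
by a set $E^{1,F}$, defined implicitly by a weak$^*$ limit. They identify this set
under additional assumptions, for instance when $E$ has finite Euclidean
perimeter or $\dv F$ is absolutely continuous. They ask whether it has a
geometric description in general, or at least whether it is independent of $F$.
Likewise, in their Leibniz rule for $\dv(gF)$, both the representative of the
$BV$ function $g$ and the pairing of $F$ with $D_Hg$ may a priori depend on a
sequence of mollifiers.

Implicitly defined interiors also appear in the work of Buffa, Comi and Miranda
\cite{BCM} on $\mathsf{RCD}(K,\infty)$ spaces. Other non-Euclidean results concern
regular domains of metric measure spaces \cite{BCM,GM} and continuous Riemannian
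metrics \cite{Ga}. Very recently Verzellesi \cite{Ve} proved that, in every
stratified group, a set of finite h-perimeter blows up to a halfspace at almost
every point of its reduced boundary. That theorem concerns left invariant balls,
while the mollifiers of \cite{CM} average over right invariant ones. We shall not
use it.

We answer the question of \cite{CM} and show that the group structure is not
needed at all. Let $\Omega\subset\R^n$ be open and let
\begin{equation}\label{eq:X}
X_1,\dots,X_m\in W^{1,1}_{\rm loc}(\Omega;\R^n).
\end{equation}
This is our only assumption on the fields. They may be unbounded, they may vanish
or be linearly dependent, and their brackets play no role. The family
$X=(X_1,\dots,X_m)$ defines the derivative $D_X$, the $X$-perimeter, and the spaces
$\BV(\Omega)$ and $\DM(\Omega)$ of bounded $BV$ functions and bounded
divergence-measure fields (Definition~\ref{d:spaces}). Throughout the paper, the
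subsets $E^1$, $E^0$ and $\partial^*E$ of $\Omega$ are defined by means of
\emph{Euclidean} balls.

\begin{theorem}[Gauss--Green formulas]\label{t:GG}
Assume \eqref{eq:X}. Let $F\in\DM(\Omega)$ and let $E\subset\Omega$ have locally
finite $X$-perimeter. Then $\per$ is concentrated on $\partial^*E$, and there are
unique functions $\Tri(F,E),\Tre(F,E)\in L^\infty(\Omega;\per)$ such that
\begin{align}
\dv(\chi_EF)&=\chi_{E^1}\dv F-\Tri(F,E)\,\per,\label{eq:int}\\
\dv(\chi_EF)&=\chi_{E^1\cup\partial^*E}\dv F-\Tre(F,E)\,\per.\label{eq:ext}
\end{align}
They satisfy
\begin{equation}\label{eq:bounds}
|\Tri(F,E)|\le\|F\|_{\infty,E},\qquad
|\Tre(F,E)|\le\|F\|_{\infty,\Omega\setminus E},
\end{equation}
and both equal $F\cdot\nu_E$ if $F$ is continuous. If $E\Subset\Omega$, then
\begin{equation}\label{eq:GG}
\begin{split}
\dv F(E^1)&=\int_{\partial^*E}\Tri(F,E)\,d\per,\\
\dv F(E^1\cup\partial^*E)&=\int_{\partial^*E}\Tre(F,E)\,d\per.
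\end{split}
\end{equation}
\end{theorem}

For a bounded measurable function $g$ we define the approximate lower and upper
limits and their mean by
\[
g^\wedge(x)=\sup\{t:x\in\{g>t\}^1\},\quad
g^\vee(x)=\inf\{t:x\in\{g>t\}^0\},\quad
g^*=\frac{g^\wedge+g^\vee}2 .
\]
We write $g_\ep=\eta_\ep\star g$ for the Euclidean mollification by any even
probability density $\eta\in C_c^\infty(\R^n)$.

\begin{theorem}[Leibniz rule]\label{t:Leibniz}
Assume \eqref{eq:X}, and let $F\in\DM(\Omega)$ and $g\in\BV(\Omega)$. As
$\ep\to0$, the whole family $F\cdot Xg_\ep\,dx$ converges locally weakly$^*$ to a
measure $(F,D_Xg)$ that does not depend on $\eta$. Moreover $gF\in\DM(\Omega)$ and
\begin{equation}\label{eq:Leibniz}
\dv(gF)=g^*\dv F+(F,D_Xg),\qquad |(F,D_Xg)|\le\|F\|_{\infty,\Omega}\,|D_Xg|.
\end{equation}
\end{theorem}

In a stratified group one can also compute densities on left invariant and on
right invariant balls. We mark the resulting sets with the superscripts $\cL$ and
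$\cR$. The three kinds of balls are in general not comparable at small scales,
and yet they lead to the same representatives.

\begin{theorem}[Stratified groups]\label{t:groups}
Let $\Omega$ be an open subset of a stratified group of homogeneous dimension
$Q$, and let $X$ be an orthonormal left invariant horizontal frame.
\begin{enumerate}
\item If $E\subset\Omega$ has locally finite h-perimeter, then, up to
$\SH$-negligible sets,
\[
E^1=E^{1,\cL}=E^{1,\cR},\qquad
\partial^*E=\partial^{*,\cL}E=\partial^{*,\cR}E=\mathscr F_HE,
\]
where $\mathscr F_HE$ is the reduced boundary. For every $F\in\DM(\Omega)$, each
of the three interiors equals $E^{1,F}$ up to a $|\dv F|$-negligible set.
\item If $g\in\BV(\Omega)$, then $\SH$-a.e.\ the functions $g^\wedge$ and $g^\vee$
are the same for the three kinds of balls. For every group mollifier $\rho$ we
have $\rho_\ep*g\to g^*$ at $\SH$-a.e.\ point of $\{g^\wedge=g^\vee\}$. For every
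$F\in\DM(\Omega)$, as $\ep\to0$,
\[
\rho_\ep*g\wsto g^*\ \text{ in }L^\infty(\Omega;|\dv F|),\qquad
F\cdot X(\rho_\ep*g)\,dx\rightharpoonup(F,D_Xg).
\]
\end{enumerate}
\end{theorem}

Thus the formulas that \cite{CM} obtains for sets of finite Euclidean perimeter
hold for all sets of finite h-perimeter, and no subsequence is needed in the
Leibniz rule of that paper. We also obtain the locality of the perimeter and of
the normal traces under \eqref{eq:X} alone (Corollary~\ref{c:locality}). In
stratified groups these two properties are proved in \cite{AS} and \cite{CM},
respectively.

Our results are sharp in two respects. First, Theorem~\ref{t:Leibniz} fails for
divergence free fields of class $C^{0,\alpha}$, for every $\alpha<1$
(Example~\ref{e:holder}). Second, on $\{g^\wedge<g^\vee\}$ the weak$^*$
convergence in Theorem~\ref{t:groups} cannot be improved to convergence almost
everywhere, already in the Heisenberg group (Example~\ref{e:heis}).

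The main step is to show that $\dv F$ does not charge any part of $\partial^*E$
that has zero perimeter. As in the work of Federer and Ziemer \cite{FZ} and its
metric version \cite{KKST}, we deduce this from a capacitary weak type estimate
for a maximal function. The usual proof of such an estimate rests on a
Poincar\'e inequality on the balls involved. For the fields $X$ this inequality
is not available on Euclidean or right invariant balls. In Theorem~\ref{t:weak}
we construct instead an explicit test function for the capacity. It is the
probability that a random walk with shrinking steps is killed, under a rule
suggested by Doob's maximal inequality and $h$-transform.

The remaining steps follow Vol'pert's scheme, as developed in \cite{CP,CM}. They
use the commutator lemma of DiPerna and Lions \cite{DL} and the weak$^*$ limit
$1/2$ of Ambrosio and Figalli \cite{AF}. Related questions for a single vector
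field were studied by Ambrosio, De Lellis and Mal\'y \cite{ADM} and, for a
constant field, by Chleb\'\i k \cite{Ch}.

\section{Preliminaries}

Radon measures are only required to be locally finite. The space $\Lip_c$
consists of the Euclidean Lipschitz functions with compact support. Functions on
$\Omega$ are extended by zero before they are mollified or averaged. Integrals
without an indicated measure are taken with respect to Lebesgue measure.

\subsection{$BV$ functions and divergence-measure fields}

We view $X(x)$ as the $m\times n$ matrix with rows $X_j(x)$, and write
$Xu=X\nabla u$ for locally Lipschitz $u$.

\begin{definition}\label{d:spaces}
A function $g\in L^\infty(\Omega)$ belongs to $\BV(\Omega)$ if there is a vector
Radon measure $D_Xg=(D_{X_1}g,\dots,D_{X_m}g)$ such that
\[
\int\ph\,dD_{X_j}g=-\int g\,\dv(\ph X_j)\qquad\text{for all }\ph\in C_c^\infty(\Omega).
\]
A set $E$ has \emph{locally finite $X$-perimeter} if $\chi_E\in\BV(\Omega)$. Its
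exterior normal is then defined by $D_X\chi_E=-\nu_E\per$.

A map $F\in L^\infty(\Omega;\R^m)$, which stands for the field $\sum_jF_jX_j$,
belongs to $\DM(\Omega)$ if there is a signed Radon measure $\dv F$ such that
\[
\int\ph\,d\dv F=-\int F\cdot X\ph\qquad\text{for all }\ph\in C_c^\infty(\Omega).
\]
\end{definition}

By mollification, both identities extend to $\ph\in\Lip_c(\Omega)$. If
$e_1,\dots,e_m$ is the standard basis of $\R^m$, then in the sense of
distributions
\begin{equation}\label{eq:gej}
\dv(ge_j)=D_{X_j}g+g\,\dv X_j.
\end{equation}
The commutator lemma \cite[Lemma II.1]{DL}, applied to a $W^{1,1}_{\rm loc}$ field
and a bounded function, states that for $g\in\BV(\Omega)$
\begin{equation}\label{eq:DL}
Xg_\ep-\eta_\ep\star D_Xg\to0\quad\text{in }L^1_{\rm loc}(\Omega).
\end{equation}
In particular,
\begin{equation}\label{eq:strict}
\limsup_{\ep\to0}\int\psi\,|Xg_\ep|\le\int\psi\,d|D_Xg|
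\qquad\text{for }0\le\psi\in C_c(\Omega).
\end{equation}

\begin{lemma}\label{l:levels}
If $g\in\BV(\Omega)$, then $\{g>t\}$ has locally finite $X$-perimeter for
a.e.\ $t\in\R$.
\end{lemma}
\begin{proof}
Let $U\Subset\Omega$ be open and let $\theta_{t,h}(s)=\min\{1,(s-t)^+/h\}$. Then
\[
\int_\R\int_U|X(\theta_{t,h}\circ g_\ep)|\,dx\,dt=\int_U|Xg_\ep|,
\]
and the right hand side stays bounded by \eqref{eq:strict}. The total variation
on $U$ is lower semicontinuous under bounded a.e.\ convergence. We let $\ep\to0$
and then $h\to0$, using Fatou's lemma each time.
\end{proof}

The next lemma is the counterpart of \cite[Proposition 4.3]{AF}.

\begin{lemma}\label{l:half}
If $E$ has locally finite $X$-perimeter, then $\eta_\ep\star\chi_E\wsto1/2$ in
$L^\infty(\Omega;\per)$, and $\per$ is concentrated on $\partial^*E$.
\end{lemma}
\begin{proof}
Let $g=\chi_E$ and $\ph\in C_c^\infty(\Omega)$. We have
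\[
\int\ph g_\ep\,dD_{X_j}g=-\int_Eg_\ep\dv(\ph X_j)-\int_E\ph\,X_jg_\ep .
\]
The first term on the right tends to $\int\ph\,dD_{X_j}g$. By \eqref{eq:DL} and the
evenness of $\eta$,
\[
\int_E\ph\,X_jg_\ep=\int\eta_\ep\star(\ph g)\,dD_{X_j}g+o(1)
=\int\ph g_\ep\,dD_{X_j}g+o(1),
\]
because $\eta_\ep\star(\ph g)-\ph g_\ep\to0$ uniformly. Hence every weak$^*$ cluster
point $\theta$ of $g_\ep$ satisfies $(2\theta-1)D_Xg=0$. This proves the first claim.
The second follows, since $g_\ep\to1$ on $E^1$ and $g_\ep\to0$ on $E^0$.
\end{proof}

\subsection{Capacity}

For a compact set $K\subset\Omega$ we define
\[
\capa(K)=\inf\Big\{\int(|Xu|+u):\ u\in\Lip_c(\Omega),\ u\ge\chi_K\Big\}.
\]
This set function is subadditive, and by truncation we may require $u\le1$.
Suppose that $\capa(K)=0$ and that $\chi_K\le u_i\le1$ is a minimizing sequence. If
$\psi\in\Lip_c(\Omega)$ and $\chi_K\le\psi\le1$, then $\psi u_i$ is also minimizing, by
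dominated convergence. Thus the condition $\capa(K)=0$ depends only on the fields
near $K$. We call a nonnegative Radon measure \emph{diffuse} if it vanishes on all
compact sets of zero capacity. Lebesgue measure is clearly diffuse.

\begin{lemma}\label{l:diffuse}
If $F\in\DM(\Omega)$ and $g\in\BV(\Omega)$, then $|\dv F|$ and $|D_Xg|$ are diffuse.
\end{lemma}
\begin{proof}
Let $\capa(K)=0$, and take $u_i$ and $\psi$ as above, with $\psi$ supported in an open
set $U\supset K$. Then
\[
|\dv F(K)|\le\|F\|_{\infty,\Omega}\int|X(\psi u_i)|+|\dv F|(U\setminus K).
\]
Letting $i\to\infty$ and shrinking $U$, we get $\dv F(K)=0$. The same holds for all
compact subsets of $K$, hence $|\dv F|(K)=0$. The claim for $g$ follows from
\eqref{eq:gej}.
\end{proof}

\subsection{Basic facts on stratified groups}\label{s:groups}

We identify a stratified group $\G$ with $\R^n$ by graded coordinates, so that
Lebesgue measure is a bi-invariant Haar measure. The frame $X$ is horizontal, left
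invariant and orthonormal. Then $D_X$ is the derivative $D_H$ of \cite{CM}, and the
$X$-perimeter is the h-perimeter. We fix a homogeneous distance $d$, with spherical
measure $\SH$ and norm $\|x\|=d(x,0)$. The balls
\[
B^\cL(x,r)=\{y:\|x^{-1}y\|<r\},\qquad B^\cR(x,r)=\{y:\|xy^{-1}\|<r\}
\]
both have measure $r^Q|B^\cL(0,1)|$. A \emph{group mollifier} is a probability
density $\rho\in C_c(B^\cL(0,1))$ with $\rho(x)=\rho(x^{-1})$. We set
$\rho_\ep=\ep^{-Q}\rho\circ\delta_{1/\ep}$, where $\delta_r$ are the dilations, and
\[
\rho_\ep*g(x)=\int\rho_\ep(xy^{-1})g(y)\,dy.
\]
This is a weighted average over $B^\cR(x,\ep)$.

We use the following known facts, in which $E$ has locally finite h-perimeter and
$F\in\DM(\Omega)$.
\begin{itemize}
\item[(G1)] $|\dv F|\ll\SH$; see \cite[Section 4]{CM}.
\item[(G2)] The measure $\per$ is concentrated on $\mathscr F_HE\subset\partial^{*,\cL}E$,
and $\SH(\partial^{*,\cL}E\setminus\mathscr F_HE)=0$; see \cite[Theorem 4.2]{Am} and
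\cite[Section 3.1]{CM}.
\item[(G3)] $\rho_\ep*\chi_E\wsto1/2$ in $L^\infty(\Omega;\per)$; see
\cite[Section 3.1]{CM}.
\item[(G4)] For $f\in\Lip_c(\G)$ we have $\int|Xf|=\int_\R|D_X\chi_{\{f>t\}}|(\G)\,dt$.
There are constants $C,\sigma\ge1$ such that, for $E\subset\G$ and $B=B^\cL(x,r)$,
\[
\min\{|B\cap E|,|B\setminus E|\}\le Cr\,\per(B^\cL(x,\sigma r));
\]
see \cite{FSSC,GN}.
\end{itemize}
The set $E^{1,F}\subset\Omega\setminus\mathscr F_HE$ of \cite{CM} is characterized, up to
$|\dv F|$-negligible sets, by
\begin{equation}\label{eq:E1F}
\dv(\chi_EF)=\chi_{E^{1,F}}\dv F\qquad\text{on }\Omega\setminus\mathscr F_HE.
\end{equation}

\section{Capacitary estimates for maximal functions}

In this section $\Omega=\R^n$, and we treat two settings at once.
\begin{itemize}
\item[(E)] The group law is the addition of $\R^n$, $\|\cdot\|$ is the Euclidean norm,
$Q=n$, and $X\in W^{1,1}(\R^n)$ has compact support.
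\item[(G)] The space is a stratified group, as in Section~\ref{s:groups}.
\end{itemize}
In (E) the ball $B^\cR(x,r)$ is the Euclidean ball $B(x,r)$. The constants $C$ depend
only on $n$ and $m$ in (E), and only on $\G$, $X$ and $d$ in (G). We set
\[
Mf(x)=\sup_{0<r<1}\fint_{B^\cR(x,r)}f .
\]
In (G) we let $\omega\equiv0$, and in (E) we let
\[
\omega(t)=\sup\Big\{\int v\,|\nabla X|:\ 0\le v\le1,\ \int v\le t\Big\}.
\]
Since $\nabla X\in L^1$, we have $\omega(t)\to0$ as $t\to0$.

\begin{theorem}\label{t:weak}
Let $f\in\Lip_c(\R^n)$ with $0\le f\le1$, and let $0<\lambda<1$. In both settings,
every compact set $K\subset\{Mf>\lambda\}$ satisfies
\[
\capa(K)\le\frac C\lambda\left[\int(|Xf|+f)+\omega\Big(\frac C\lambda\int f\Big)\right].
\]
\end{theorem}

\subsection{Exponential kernels}

For $k\ge1$ let $s_k=4^{1-k}$, and let $\kappa_k(x)=c\,s_k^{-Q}e^{-\|x\|/s_k}$ be
normalized to have integral one. The operators
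\[
T_ku(x)=\int\kappa_k(xy^{-1})u(y)\,dy=\int\kappa_k(y)u(y^{-1}x)\,dy
\]
are positive and symmetric, and they preserve constants. They commute with all
left invariant derivatives. In particular they commute with $\nabla$ in (E) and
with $X$ in (G).

\begin{lemma}\label{l:kernel}
For $l\ge k$, the convolution kernel $p$ of $T_kT_{k+1}\cdots T_l$ satisfies
$C^{-1}\kappa_k\le p\le C\kappa_k$. In {\rm(E)} we also have $|\nabla p|\le C\kappa_k/s_k$.
\end{lemma}
\begin{proof}
We have $p(x)=\int\kappa_k(xz^{-1})\,d\pi(z)$, where $\pi$ is the probability measure
$\kappa_{k+1}*\cdots*\kappa_l$. The ratio $\kappa_k(xz^{-1})/\kappa_k(x)$ lies between
$e^{-\|z\|/s_k}$ and $e^{\|z\|/s_k}$. By the triangle inequality and scaling,
\[
\int e^{\|z\|/s_k}\,d\pi(z)\le\prod_{i\ge1}(1-4^{-i})^{-Q}<\infty .
\]
This gives the upper bound and, by Jensen's inequality, the lower bound. In (E)
the gradient bound follows from $|\nabla\kappa_k|\le\kappa_k/s_k$.
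\end{proof}

The next two lemmas concern setting (E). We write $Y_B$ for the mean of $Y$ over $B$.

\begin{lemma}\label{l:poincare}
Let $V>0$ be such that $\log V$ is Lipschitz with constant $1/(2s_k)$. Then, for every
matrix field $Y\in W^{1,1}(\R^n)$ and every $y\in\R^n$,
\[
\int V(x)\kappa_k(x-y)\,|Y(x)-Y_{B(y,s_k)}|\,dx
\le Cs_k\int V(x)\kappa_k(x-y)\,|\nabla Y(x)|\,dx .
\]
\end{lemma}
\begin{proof}
We may assume that $y=0$ and $s_k=1$. Put $w=V\kappa_k$, $\psi=|Y-Y_{B(0,1)}|$,
$B=B(0,4n)$ and $\xi(x)=x/\max\{|x|,4n\}$. Then $\dv\xi\le1/4$ and
$\xi\cdot\nabla w\le-|\xi|w/2$. Hence $\dv(w\xi)\le w/4$ in $B$ and $\dv(w\xi)\le-w/4$
outside $B$. Multiplying by $\psi$ and integrating by parts, we get
\[
\int_{\R^n\setminus B}w\psi\le\int_Bw\psi+4\int w\,|\nabla Y| .
\]
On $B$ the weight $w$ is comparable to $w(0)$, so the classical Poincar\'e inequality
gives $\int_Bw\psi\le C\int_Bw|\nabla Y|$.
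\end{proof}

We set $X^{(k)}=T_kX$ and $G_k=T_k|\nabla X|$. The form of the kernels gives
\begin{equation}\label{eq:G}
|\nabla X^{(k)}|\le G_k,\qquad G_{k+1}\le4^nG_k,\qquad
G_k(x)\le e^{|x-y|/s_k}G_k(y).
\end{equation}

\begin{lemma}\label{l:comm}
For $j\in\{k,k+1\}$ and $x\in\R^n$,
\begin{equation}\label{eq:osc}
\int\kappa_k(x-y)\,|X(y)-X^{(j)}(x)|\,dy\le Cs_kG_k(x).
\end{equation}
If $P=T_k\cdots T_l$ and $f\in\Lip_c(\R^n)$ satisfies $|f|\le\Lambda$, then
\begin{equation}\label{eq:comm}
|X^{(j)}\nabla Pf|\le P|Xf|+C\Lambda G_k .
\end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{l:poincare} with $V=1$ gives \eqref{eq:osc} with $X_{B(x,s_k)}$ in place of
$X^{(j)}(x)$. Since $\kappa_j\le4^n\kappa_k$, that inequality also gives
$|X^{(j)}(x)-X_{B(x,s_k)}|\le Cs_kG_k(x)$, and \eqref{eq:osc} follows. If $p$ is the
kernel of $P$, then
\[
X^{(j)}(x)\nabla Pf(x)-P(Xf)(x)=\int p(x-y)\big(X^{(j)}(x)-X(y)\big)\nabla f(y)\,dy .
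\]
We integrate by parts and apply Lemma~\ref{l:kernel} and \eqref{eq:osc}.
\end{proof}

\subsection{Construction of the test function}

\begin{proof}[Proof of Theorem~\ref{t:weak}]
Let $A\ge1$ be a structural constant, to be fixed in Step 2, and let
$\Lambda=A/\lambda$. We replace $f$ by $\Lambda f$, so that
\[
0\le f\le\Lambda,\qquad K\subset\{Mf>A\}.
\]
It is then enough to prove that
\begin{equation}\label{eq:goal}
\capa(K)\le C\int(|Xf|+f)+C\Lambda\,\omega\Big(2\int f\Big).
\end{equation}

\emph{Step 1: definitions.}
Fix a large integer $N$. For $1\le k\le N+1$ put
\[
P_k=T_k\cdots T_{N+1},\quad f_k=P_kf,\quad a_k=(1-f_k)^+,\quad b_k=(f_k-1)^+.
\]
For $1\le k\le N$ put
\[
\alpha_k=T_ka_{k+1},\qquad\beta_k=T_kb_{k+1},\qquad q_k=\min\{1,\beta_k/\alpha_k\}.
\]
The function $\alpha_k\le1$ is continuous and positive, and it tends to $1$ at
infinity, so $\inf\alpha_k>0$. From $\alpha_k-\beta_k=1-f_k$ and
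$\beta_k\le f_k\le\Lambda$ we see that $q_k=1$ exactly on $\{f_k\ge1\}$, and that
\begin{equation}\label{eq:q}
(1-q_k)\alpha_k=a_k,\qquad q_ka_k=(1-q_k)\beta_k,\qquad
\beta_k/\Lambda\le q_k\le f_k .
\end{equation}
Starting from $V_1=1$, we define recursively
\[
d_k=q_kV_k,\qquad S_k=(1-q_k)V_k,\qquad V_{k+1}=T_kS_k .
\]
One may think of $q_k$ as the probability of being killed at step $k$, and of $V_k$
as the density of survivors. Finally we set
\[
u=1-V_{N+1},\qquad W=1-a_{N+1}V_{N+1},
\]
so that $0\le u\le W\le1$.

All these functions are bounded and Lipschitz for a left invariant Riemannian
distance, because $T_k$ preserves this class. By \eqref{eq:q}, the functions $d_k$ are
summable. Since
\begin{equation}\label{eq:rec}
1-V_{k+1}=T_k(1-S_k)=T_k(1-V_k+d_k),
\end{equation}
the symmetry of $T_k$ gives, for every $h\in L^1+L^\infty$,
\begin{equation}\label{eq:tele}
\sum_{k=1}^N\int d_k\,P_kh=\int u\,P_{N+1}h .
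\end{equation}

\emph{Step 2: $W\ge1/C$ on $K$ for large $N$.}
Each $x\in K$ is the center of a ball $B^\cR(x,r)$, with $r<1$, on which the mean of
$f$ exceeds $A$. By compactness, $r$ can be taken from a finite set. So, if $N$ is
large, there is $k\le N$ with $s_{k+1}<r\le s_k$. Lemma~\ref{l:kernel} gives
$f_k\ge A/C$ on $B^\cR(x,s_k)$, and we fix $A$ so that $A/C\ge1$. Then $S_k=0$ on this
ball. By \eqref{eq:rec}, and by Lemma~\ref{l:kernel} applied to the adjoint operator,
\[
W(x)\ge u(x)\ge T_N\cdots T_k(1-S_k)(x)\ge1/C .
\]

\emph{Step 3: $\int W\le2\int f$.}
By \eqref{eq:q} we have $d_k(1-f_k)=S_k\beta_k-V_kb_k$. Moreover
$\int S_k\beta_k=\int V_{k+1}b_{k+1}$. Hence \eqref{eq:tele} with $h=1-f$ yields
\[
\int u\,(1-f_{N+1})=\int V_{N+1}b_{N+1}-\int b_1\le\int(1-u)f_{N+1}.
\]
This means that $\int u\le\int f$. The claim follows from $W\le u+f_{N+1}$.

\emph{Step 4: the derivative of $V_{N+1}$, and its estimate in {\rm(G)}.}
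Let $h=|Xf|$ in (G), and $h=|Xf|+\Lambda|\nabla X|$ in (E). We put $h_k=P_kh$ and
\[
J_k=\int d_kh_k+\int_{\{f_{k+1}>1\}}V_{k+1}h_{k+1}.
\]
In this step and the next one we prove that
\begin{equation}\label{eq:main}
\int a_{N+1}|XV_{N+1}|\le C\sum_{k=1}^NJ_k .
\end{equation}
Consider the operators
\[
R_k=T_k(1-q_{k+1})T_{k+1}\cdots(1-q_N)T_N,\qquad R_N=T_N,
\]
where functions act by multiplication. Let $r_k(x,y)$ be the kernel of $R_k$.
Lemma~\ref{l:kernel} and repeated use of the first identity in \eqref{eq:q} give
\begin{equation}\label{eq:R}
0\le r_k(x,y)\le C\kappa_k(xy^{-1}),\qquad R_ka_{N+1}=\alpha_k .
\end{equation}
Let $D$ stand for $\nabla$ in (E) and for $X$ in (G). Then
$DV_{k+1}=T_k\big((1-q_k)DV_k-V_kDq_k\big)$ and $DV_1=0$. Therefore
\begin{equation}\label{eq:DV}
DV_{N+1}(y)=-\sum_{k=1}^N\int r_k(x,y)V_k(x)Dq_k(x)\,dx .
\end{equation}
The quotient rule and $D\alpha_k=D\beta_k-Df_k$ give, almost everywhere,
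\begin{equation}\label{eq:Dq}
V_k\alpha_kDq_k=\chi_{\{f_k<1\}}\big(S_kD\beta_k+d_kDf_k\big).
\end{equation}

In (G), the last three formulas imply
\[
\int a_{N+1}|XV_{N+1}|\le\sum_k\int V_k\alpha_k|Xq_k|
\le\sum_k\int\big(S_k|X\beta_k|+d_k|Xf_k|\big).
\]
Here $|Xf_k|\le h_k$ and $|X\beta_k|\le T_k(\chi_{\{f_{k+1}>1\}}h_{k+1})$. Since
$T_kS_k=V_{k+1}$, we obtain \eqref{eq:main}.

\emph{Step 5: the estimate in {\rm(E)}.}
By \eqref{eq:DV}, the left hand side of \eqref{eq:main} is at most $\sum_kI_k$, where
\[
I_k=\iint V_k(x)\,r_k(x,y)\,a_{N+1}(y)\,|X(y)\nabla q_k(x)|\,dy\,dx .
\]
Fix $k$, and write $Y=X^{(k+1)}$, $s=s_k$ and $b=b_{k+1}$. Note that
$G_j\le\Lambda G_j\le Ch_j$ for $j\le N+1$, by Lemma~\ref{l:kernel}.

From $|\nabla\alpha_k|\le\alpha_k/s$ and $|\nabla\beta_k|\le\beta_k/s$ we get
$|\nabla q_k|\le2q_k/s$. We replace $X(y)$ by $Y(x)$ in $I_k$, and we estimate the error
by \eqref{eq:R} and \eqref{eq:osc}. Using then \eqref{eq:Dq} and \eqref{eq:comm}, we find
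\begin{equation}\label{eq:Ik}
I_k\le\int V_k\alpha_k|Y\nabla q_k|+C\int d_kG_k
\le\int S_k|Y\nabla\beta_k|+C\int d_kh_k .
\end{equation}
To treat the first term on the right, we start from
\[
Y(x)\nabla\beta_k(x)=T_k(Y\nabla b)(x)
+\int\kappa_k(x-y)\big(Y(x)-Y(y)\big)\nabla b(y)\,dy
\]
and integrate by parts. By \eqref{eq:G} we have $|\nabla Y|\le G_{k+1}$ and
$|Y(y)-Y_{B(y,s)}|\le CsG_{k+1}(y)$. Hence
\[
|Y\nabla\beta_k|\le T_k\big(|Y\nabla b|+CbG_{k+1}\big)+\mathcal E,
\]
where
\[
\mathcal E(x)=\frac1s\int\kappa_k(x-y)\,b(y)\,|Y(x)-Y_{B(y,s)}|\,dy .
\]
By \eqref{eq:comm} at level $k+1$ and the bound $b\le\Lambda$,
\[
|Y\nabla b|+CbG_{k+1}\le C\chi_{\{f_{k+1}>1\}}h_{k+1}.
\]
Consequently $\int S_k|Y\nabla\beta_k|\le CJ_k+\int S_k\mathcal E$.

Now $S_k\le V_k$. Moreover $\log V_k$ is Lipschitz with constant $1/(4s)$, because
either $V_k=1$ or $V_k=T_{k-1}S_{k-1}$. Applying Lemma~\ref{l:poincare} for each fixed
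$y$, we get
\[
\int S_k\mathcal E\le C\iint V_k(x)\kappa_k(x-y)b(y)G_{k+1}(x)\,dx\,dy
=C\int V_k\beta_kG_{k+1}.
\]
By \eqref{eq:q} and \eqref{eq:G}, the last integral is at most
$C\Lambda\int d_kG_k\le CJ_k$. Going back to \eqref{eq:Ik}, we conclude that
$I_k\le CJ_k$. This proves \eqref{eq:main}.

\emph{Step 6: conclusion.}
For $k<N$ we have $V_{k+1}=d_{k+1}$ on $\{f_{k+1}>1\}$, while $W=1$ on $\{f_{N+1}>1\}$.
Thus \eqref{eq:tele} gives
\[
\sum_{k=1}^NJ_k\le2\int u\,h_{N+1}+\int_{\{f_{N+1}>1\}}(1-u)h_{N+1}
\le2\int(T_{N+1}W)\,h .
\]
The function $T_{N+1}W$ takes values in $[0,1]$, and its integral is at most $2\int f$
by Step 3. Since $|XW|\le a_{N+1}|XV_{N+1}|+|Xf_{N+1}|$, we arrive at
\[
\int|XW|\le C\int|Xf|+C\Lambda\,\omega\Big(2\int f\Big)+\int|Xf_{N+1}| .
\]
In (G) the last term is at most $\int|Xf|$. In (E) it tends to $\int|Xf|$ as
$N\to\infty$, by dominated convergence.

It remains to cut $W$ off at infinity. The error is as small as we wish, because
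$W\in L^1$ in (G) and $X$ has compact support in (E). By Step 2, a fixed multiple of
the resulting function is admissible for $\capa(K)$, and \eqref{eq:goal} follows.
\end{proof}

\subsection{Left invariant balls}

For these balls the classical boxing argument applies; compare \cite{KKST}. We
define $M^\cL$ as $M$, with $B^\cL$ in place of $B^\cR$.

\begin{lemma}\label{l:left}
In setting {\rm(G)}, let $f$ and $\lambda$ be as in Theorem~\ref{t:weak}. Every compact
set $K\subset\{M^\cL f>\lambda\}$ satisfies
\[
\capa(K)\le C\lambda^{-2}\int(|Xf|+f).
\]
Moreover, compact sets of zero capacity are $\SH$-negligible.
\end{lemma}
\begin{proof}
By (G4) there is $t\in(\lambda/4,\lambda/2)$ such that $E=\{f>t\}$ satisfies
\[
\per(\G)+|E|\le\frac4\lambda\int(|Xf|+f).
\]
Each $x\in K$ is the center of a left invariant ball in which $E$ has relative
measure greater than $\lambda/2$. Enlarging it, we find a ball $B^\cL(x,r_x)$ in which
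the relative measure equals $\lambda/2$. By (G4),
\[
\lambda(r_x^{Q-1}+r_x^Q)\le C\,\per(B^\cL(x,\sigma r_x))+C\,|E\cap B^\cL(x,r_x)| .
\]
The Vitali covering lemma now gives a finite covering of $K$ by left invariant balls
whose radii $r_i$ satisfy
\[
\sum_i(r_i^{Q-1}+r_i^Q)\le C\lambda^{-2}\int(|Xf|+f).
\]
By translation and scaling, a closed left invariant ball of radius $r$ has capacity
at most $C(r^{Q-1}+r^Q)$. This proves the first claim. For the second, we apply the
covering estimate with $\lambda=1/2$ to a minimizing sequence for $\capa(K)$.
\end{proof}

\section{Precise representatives and mollifications}

We return to an open set $\Omega$ and to fields satisfying \eqref{eq:X}. Let
$\mathscr B$ be a list of kinds of balls. It consists of the Euclidean balls alone
or, in a stratified group, of all three kinds. For a measurable set $E$ we define
the Borel function
\[
\Theta_E(x)=\min_{c\in\{0,1\}}\ \max_{B\in\mathscr B}\ \limsup_{r\to0}
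\fint_{B(x,r)}|\chi_E-c|,\qquad x\in\Omega .
\]
It vanishes exactly where all the densities of $E$ in the list equal $0$, or all of
them equal $1$.

\begin{proposition}\label{p:federer}
Let $E$ have locally finite $X$-perimeter and let $0<\lambda<1$. If
$K\subset\{\Theta_E>2\lambda\}$ is compact and $\per(K)=0$, then $\capa(K)=0$.
\end{proposition}
\begin{proof}
Fix $\psi_0\in C_c^\infty(\Omega)$ with $0\le\psi_0\le1$ and $\psi_0=1$ on an open set
$U\supset K$. It is enough to show that $\capa_0(K)=0$, where $\capa_0$ is the capacity
on $\R^n$ of the fields $\psi_0X$. For $B\in\mathscr B$ let $M_B$ be the corresponding
maximal operator. There are a constant $C_\lambda$ and a function $\omega_\lambda$,
infinitesimal at zero, such that
\begin{equation}\label{eq:W}
\capa_0(K')\le C_\lambda\int|Xf|+\omega_\lambda\Big(\int f\Big)
\end{equation}
whenever $f\in\Lip_c(U)$, $0\le f\le1$ and $K'\subset\{M_Bf>\lambda\}$ is compact. For
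Euclidean balls this is Theorem~\ref{t:weak} in setting (E). For the other two kinds
it follows from setting (G) and from Lemma~\ref{l:left}, since $\psi_0\le1$.

Let $g=\chi_E$, and let $\psi\in\Lip_c(U)$ satisfy $0\le\psi\le1$ and $\psi=1$ near $K$.
Fix $\ep>0$ and $x\in K$. If $c\in\{0,1\}$ is nearest to $g_\ep(x)$, then
$|g-c|\le2|g-g_\ep(x)|$. As $g_\ep$ is continuous, the mean of $\psi|g-g_\ep|$ over
$B(x,r)$ exceeds $\lambda$ for some $B\in\mathscr B$ and some $r<1$. By compactness,
finitely many pairs $(B,r)$ suffice for all $x\in K$. Therefore, for all small
$\delta>0$, the open sets $\{M_Bf>\lambda\}$ cover $K$, where
\[
f=\psi\,|g_\delta-g_\ep|\in\Lip_c(U).
\]
We write $K$ as a union of at most three compact sets, each contained in one of
these open sets, and apply \eqref{eq:W}. We have
\[
|Xf|\le\psi|Xg_\delta|+\psi|Xg_\ep|+|X\psi|\,|g_\delta-g_\ep| .
\]
Letting first $\delta\to0$ and then $\ep\to0$, we deduce from \eqref{eq:strict} that
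\[
\capa_0(K)\le6C_\lambda\int\psi\,d\per .
\]
As the support of $\psi$ shrinks to $K$, the right hand side tends to zero.
\end{proof}

\begin{proposition}\label{p:conv}
If $\nu$ is diffuse and $g\in\BV(\Omega)$, then $g_\ep\wsto g^*$ in $L^\infty(\Omega;\nu)$.
\end{proposition}
\begin{proof}
Suppose first that $g=\chi_E$, so that $g^*=\chi_{E^1}+\frac12\chi_{\partial^*E}$. If
$\mathscr B$ consists of the Euclidean balls, then $\{\Theta_E>0\}=\partial^*E$.
Proposition~\ref{p:federer} and the inner regularity of $\nu$ then give
\begin{equation}\label{eq:ac}
\chi_{\partial^*E}\,\nu\ll\per .
\end{equation}
By Lemma~\ref{l:half} and the Radon--Nikod\'ym theorem, $g_\ep\wsto1/2$ in
$L^\infty(\partial^*E;\nu)$. Outside $\partial^*E$ we have $g_\ep\to\chi_{E^1}$ pointwise,
and the claim follows.

In general we may assume that $0\le g\le1$. Let $E_t=\{g>t\}$. The value
$\chi_{E_t}^*(x)$ is $1$ for $t<g^\wedge(x)$, it is $1/2$ for $g^\wedge(x)<t<g^\vee(x)$, and
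it is $0$ for $t>g^\vee(x)$. Hence, at every point,
\[
g^*=\int_0^1\chi_{E_t}^*\,dt,\qquad g_\ep=\int_0^1\eta_\ep\star\chi_{E_t}\,dt .
\]
We conclude by the first case, Lemma~\ref{l:levels}, Fubini's theorem and dominated
convergence.
\end{proof}

\section{Normal traces and Gauss--Green formulas}

\begin{proof}[Proof of Theorem~\ref{t:Leibniz}]
For $\ph\in C_c^\infty(\Omega)$ we have
\begin{equation}\label{eq:smoothLeibniz}
\int\ph\,F\cdot Xg_\ep=-\int g_\ep F\cdot X\ph-\int\ph g_\ep\,d\dv F .
\end{equation}
By Lemma~\ref{l:diffuse} and Proposition~\ref{p:conv}, the right hand side converges.
Thus $F\cdot Xg_\ep$ tends to $\dv(gF)-g^*\dv F$ in the sense of distributions, and
this limit does not involve $\eta$. By \eqref{eq:strict}, the convergence holds in the
sense of Radon measures, and the limit is bounded by $\|F\|_{\infty,\Omega}|D_Xg|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:GG}]
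By Lemma~\ref{l:half}, the measure $\per$ is concentrated on $\partial^*E$. Hence
\eqref{eq:Leibniz} with $g=\chi_E$ gives
\[
\dv(\chi_EF)=\chi_{E^1}\dv F\qquad\text{on }\Omega\setminus\partial^*E .
\]
Next we apply \eqref{eq:Leibniz} to $g=\chi_E$ and to the field $\chi_EF\in\DM(\Omega)$.
Since $\chi_E^2=\chi_E$ and $\chi_E^*=1/2$ on $\partial^*E$, we obtain
\[
\dv(\chi_EF)=2\,(\chi_EF,D_X\chi_E)\qquad\text{on }\partial^*E .
\]
By \eqref{eq:DL}, for $\ph\in C_c(\Omega)$,
\begin{equation}\label{eq:pair}
\int\ph\,d(\chi_EF,D_X\chi_E)
=\lim_{\ep\to0}\int\big(\eta_\ep\star(\ph\chi_EF)\big)\cdot dD_X\chi_E .
\end{equation}
Up to an error that tends to zero uniformly, the integrand on the right has modulus
at most $\|F\|_{\infty,E}|\ph|\,(\eta_\ep\star\chi_E)$. Lemma~\ref{l:half} therefore gives
\[
2\,|(\chi_EF,D_X\chi_E)|\le\|F\|_{\infty,E}\,\per .
\]
We define $\Tri(F,E)$ as the density of $-2(\chi_EF,D_X\chi_E)$ with respect to $\per$.
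This proves \eqref{eq:int} and the first bound in \eqref{eq:bounds}. If $F$ is
continuous, the limit in \eqref{eq:pair} is $\frac12\int\ph F\cdot dD_X\chi_E$, so that
$\Tri(F,E)=F\cdot\nu_E$.

We now set $\Tre(F,E)=-\Tri(F,\Omega\setminus E)$. Writing \eqref{eq:int} for
$\Omega\setminus E$ and subtracting it from $\dv F$, we get \eqref{eq:ext}. The other
claims on $\Tre(F,E)$ follow from those on $\Tri(F,\Omega\setminus E)$. The identities
\eqref{eq:int} and \eqref{eq:ext} clearly determine the traces.

Finally, let $E\Subset\Omega$. Testing with a function equal to $1$ near $\overline E$
gives $\dv(\chi_EF)(\Omega)=0$, and \eqref{eq:GG} follows.
\end{proof}

\begin{corollary}[Locality]\label{c:locality}
Let $E_1$ and $E_2$ have locally finite $X$-perimeter. Up to a set negligible for both
perimeter measures, $\partial^*E_1\cap\partial^*E_2$ is the union of
\[
\Sigma^+=\partial^*E_1\cap(E_1\Delta E_2)^0\quad\text{and}\quad
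\Sigma^-=\partial^*E_1\cap(E_1\Delta E_2)^1 .
\]
On $\Sigma^+$ we have $D_X\chi_{E_1}=D_X\chi_{E_2}$ and, for every $F\in\DM(\Omega)$,
\[
\Tri(F,E_1)=\Tri(F,E_2),\qquad\Tre(F,E_1)=\Tre(F,E_2).
\]
On $\Sigma^-$ the same holds with $\Omega\setminus E_2$ in place of $E_2$.
\end{corollary}
\begin{proof}
By Theorem~\ref{t:Leibniz} and \eqref{eq:gej}, $\BV(\Omega)$ is an algebra. So the sets
\[
A_1=E_1\cap E_2,\quad A_2=E_1\setminus E_2,\quad A_3=E_2\setminus E_1,\quad
A_4=\Omega\setminus(E_1\cup E_2)
\]
have locally finite $X$-perimeter. Proposition~\ref{p:conv} gives
$\sum_i\chi_{A_i}^*=1$ almost everywhere for both perimeter measures. At a point of
$\partial^*E_1\cap\partial^*E_2$ no $A_i$ has density one. Where the sum equals $1$,
exactly two of them therefore have density zero. Their union cannot be $E_1$, $E_2$
or a complement of these. Hence they are $A_2,A_3$ or $A_1,A_4$, which proves the
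first claim.

By \eqref{eq:int}, the measures $\dv(\chi_{A_2}F)$ and $\dv(\chi_{A_3}F)$ vanish on
$\Sigma^+$. Thus $\dv(\chi_{E_1}F)=\dv(\chi_{E_2}F)$ there. Since $\Sigma^+$ has zero
Lebesgue measure, the choice $F=e_j$ gives the equality of the derivatives. The
equality of the traces then follows from \eqref{eq:int} and \eqref{eq:ext}. For
$\Sigma^-$ we pass to the complement of $E_2$.
\end{proof}

\section{Applications to stratified groups}

\begin{proof}[Proof of Theorem~\ref{t:groups}]
(1) The measure $\per$ is concentrated on $\partial^*E$ by Lemma~\ref{l:half}, and on
$\partial^{*,\cL}E$ by (G2). It is also concentrated on $\partial^{*,\cR}E$ by (G3),
because $\rho_\ep*\chi_E$ tends to $1$ on $E^{1,\cR}$ and to $0$ on $E^{0,\cR}$. Hence
$\per(Z)=0$ for the Borel set
\[
Z=\Omega\setminus\big(\partial^*E\cap\partial^{*,\cL}E\cap\partial^{*,\cR}E\big).
\]
Let $\mathscr B$ consist of all three kinds of balls. By Proposition~\ref{p:federer} and
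Lemma~\ref{l:left}, every compact subset of $Z\cap\{\Theta_E>2\lambda\}$ is
$\SH$-negligible. In a complete separable metric space, a Borel set of positive
Hausdorff measure contains a compact set of positive measure \cite{Ho}. Since
$\lambda$ is arbitrary, we get $\SH(Z\cap\{\Theta_E>0\})=0$.

Thus $\SH$-a.e.\ point of $\Omega$ lies in all three boundaries, in all three
interiors, or in all three exteriors. Together with (G2), this proves the displayed
equalities. The identification of $E^{1,F}$ follows by comparing \eqref{eq:E1F} with
\eqref{eq:int} and using (G1).

(2) By Lemma~\ref{l:levels}, part (1) applies to $\{g>t\}$ for all $t$ in a countable
dense set. These level sets determine $g^\wedge$ and $g^\vee$, which gives the first
claim. In particular, at $\SH$-a.e.\ $x\in\{g^\wedge=g^\vee\}$ the bounded function $g$
has approximate limit $g^*(x)$ along right invariant balls. At such points
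$\rho_\ep*g(x)\to g^*(x)$.

Let $\nu=|\dv F|$, and let $E$ have locally finite h-perimeter. By (1) and (G1), we have
$\rho_\ep*\chi_E\to\chi_{E^1}$ at $\nu$-a.e.\ point outside $\partial^*E$. By \eqref{eq:ac}
and (G3), we have $\rho_\ep*\chi_E\wsto1/2$ in $L^\infty(\partial^*E;\nu)$. Integrating over
the level sets of $g$, as in Proposition~\ref{p:conv}, we obtain $\rho_\ep*g\wsto g^*$.

Finally, on each open set $U\Subset\Omega$ and for small $\ep$, the function $\rho_\ep*g$
has the continuous horizontal gradient $\rho_\ep*D_Xg$, and \eqref{eq:smoothLeibniz}
holds with $\rho_\ep*g$ in place of $g_\ep$ \cite[Sections 3 and 4]{CM}. We pass to the
limit as in the proof of Theorem~\ref{t:Leibniz}.
\end{proof}

\begin{remark}
For general sets, the second Green identity of \cite[Section 6]{CM} involves two
domains of integration, $E^{1,Xu}$ and $E^{1,Xv}$. Both can now be replaced by
$E^{1,\cL}$. Thus, if $u,v\in C^1_H(\Omega)$ have sub-Laplacians that are Radon measures
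and $E\Subset\Omega$ has finite h-perimeter, then
\[
\int_{E^{1,\cL}}(v\,d\Delta_Hu-u\,d\Delta_Hv)
=\int_{\mathscr F_HE}(v\,Xu-u\,Xv)\cdot\nu_E\,d\per .
\]
\end{remark}

\section{Sharpness of the results}

\begin{example}\label{e:holder}
Let $\alpha<1$. By Alberti, Bianchini and Crippa \cite{ABC}, there is a compactly
supported divergence free field $b\in C^{0,\alpha}(\R^2;\R^2)$ for which
$\partial_tu+\dv(bu)=0$ has a nonzero bounded solution on some strip $(0,T)\times\R^2$
with zero initial datum. We extend $u$ by zero to $t<0$, and take $m=1$,
$X_1=\partial_t+b$ and $F=g=u$. Then $\dv F=0$ and $D_Xg=0$.

If \eqref{eq:Leibniz} held, with any choice of $g^*$, we would have
$\partial_tu^2+\dv(bu^2)=0$. Then $\int\psi u^2\,dx$ would be constant in time for every
cutoff $\psi$ equal to $1$ near the support of $b$. This would force $u=0$, a
contradiction.
\end{example}

\begin{example}\label{e:heis}
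We realize the first Heisenberg group as $\R^3$ with the product
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy')
\]
and the frame $X_1=\partial_x$, $X_2=\partial_y+x\partial_z$. Fix a group mollifier $\rho$,
and let $R=(1,2)\times(0,1)$ and $\Omega=\R\times R$. For a bounded continuous function
$\phi$ on $\R^2$ we put $E_\phi=\{x<\phi(y,z)\}$, $\Gamma_\phi(y,z)=(\phi(y,z),y,z)$ and
\[
I_r(\phi)=\int_R\Big|(\rho_r*\chi_{E_\phi})\circ\Gamma_\phi-\frac12\Big|\,dy\,dz .
\]
For fixed $r$, the functional $I_r$ is continuous in the uniform norm. If $\phi$ is
smooth, then on $\Omega$
\begin{equation}\label{eq:graph}
D_X\chi_{E_\phi}=(\Gamma_\phi)_\#\big((-1,\mathcal B\phi)\,dy\,dz\big),
\qquad\mathcal B\phi=\phi_y+\phi\phi_z .
\end{equation}

We first perturb a given smooth bounded $\phi$. Let $w$ solve $w_y+\phi w_z=0$ with
$w(0,z)=z$. By the method of characteristics, $w$ is smooth on $\R^2$ and $w_z>0$. For
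small $\tau>0$ we set
\[
\theta=w/\tau^6,\qquad\tilde\phi=\phi+\tau^4\sin\theta,\qquad r=\tau^5 .
\]
The equation for $w$ gives
$\mathcal B\tilde\phi-\mathcal B\phi=\tau^4\tilde\phi_z\sin\theta=O(\tau^2)$ uniformly on $R$.

By the symmetry of $\rho$, we have
$\rho_r*\chi_E(p)=\int\rho(b)\chi_E((\delta_rb)p)\,db$, where
\[
(\delta_rb)(x,y,z)=(x+rb_1,\ y+rb_2,\ z+rb_1y+r^2b_3).
\]
Let $p=\Gamma_{\tilde\phi}(y,z)$ with $(y,z)\in R$. By Taylor's formula, the condition
$(\delta_rb)p\in E_{\tilde\phi}$ takes the form
\[
\sin\theta<\sin\big(\theta+\tau^{-1}(yw_zb_1+w_yb_2)\big)+O(\tau).
\]
Since $yw_z$ is bounded away from zero on $R$, the sine on the right has period
$O(\tau)$ in $b_1$. Averaging in $b_1$, we find, uniformly on $R$ as $\tau\to0$,
\[
(\rho_r*\chi_{E_{\tilde\phi}})\circ\Gamma_{\tilde\phi}
=\frac12-\frac1\pi\arcsin(\sin\theta)+o(1).
\]
Averaging now in $z$, where $w_z>0$, we obtain $I_r(\tilde\phi)\to1/4$.

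We iterate this perturbation, starting from $\phi_0=0$. We obtain smooth bounded
functions $\phi_k$ and radii $r_k\to0$ with $I_{r_k}(\phi_k)>1/5$. If the parameters
$\tau_k$ decrease fast enough, then $\phi_k$ converges uniformly to a function $\phi$,
the functions $\mathcal B\phi_k$ converge uniformly on $R$, and $I_{r_k}(\phi)\ge1/5$ for
all $k$.

Passing to the limit in \eqref{eq:graph}, we see that $E=E_\phi$ has finite h-perimeter
in $\Omega$, and that $F=\chi_Ee_1$ satisfies $|\dv F|=(\Gamma_\phi)_\#(dy\,dz)\le\per$.
Therefore $\rho_\ep*\chi_E\wsto1/2$ in $L^\infty(\Omega;|\dv F|)$, whereas
\[
\int_\Omega\Big|\rho_{r_k}*\chi_E-\frac12\Big|\,d|\dv F|\ge\frac15
\qquad\text{for all }k .
\]
So $\rho_\ep*\chi_E$ converges neither in $L^1(\Omega;|\dv F|)$ nor $|\dv F|$-almost
everywhere.
\end{example}

\end{document}
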